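\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\Aff{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Eff{\operatorname{Eff}}
\def\Nef{\operatorname{Nef}}
\def\Pic{\operatorname{Pic}}
\def\vol{\operatorname{vol}}

\begin{document}

\title[Cones of divisors under specialization]
{Cox rings and cones of divisors \\ under specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

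\subjclass[2020]{14C20, 14D06, 14J26, 13A50}

\begin{abstract}
We consider smooth projective families over a countable algebraically
closed field and ask whether some closed fiber has the same cones of
divisors as the geometric generic fiber. For the N\'eron--Severi group,
such a fiber exists by a theorem of Andr\'e. We construct a family of
rational surfaces over $\QQ$ in which the nef cone, the pseudoeffective
cone and the Hilbert function of the Cox ring jump at every algebraic
point of the base. Moreover, we show that, in characteristic zero, fibers
with generic pseudoeffective cone exist in all families if and only if
the ground field has infinite transcendence degree. As applications, we
obtain a line bundle whose volume, and a family of linear representations
whose Hilbert series of invariants, jumps at every algebraic point.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants of the fibers of a family $X \to T$ of projective
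varieties take their generic value at a very general point, that is,
outside a countable union of proper closed subsets of $T$. Over the
complex numbers, there are plenty of such points. Over a countable field
like $\overline{\QQ}$, there might be none, and it is a basic problem to
decide for a given invariant whether the generic value is attained. For
the N\'eron--Severi group the answer is positive: Andr\'e~\cite{An} showed
that every smooth projective family over an algebraically closed field of
characteristic zero has a closed fiber with the Picard number of the
geometric generic fiber, and Maulik and Poonen~\cite{MP} gave a second
proof by $p$-adic methods.

In this paper, we treat the corresponding problem for the finer
invariants living on the N\'eron--Severi group: the pseudoeffective cone,
the nef cone, the volume, and the Hilbert function of the Cox ring
$$
\mathcal{R}(X_t)
\ = \
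\bigoplus_{L \in \Pic(X_t)} \Gamma(X_t,L).
$$
As far as we know, it was open whether any of these can be non-generic at
\emph{all} closed points of a family in characteristic zero. We show that
this happens for each of them.

Our first result concerns surfaces. We write $\Eff$ and $\Nef$ for the
pseudoeffective and the nef cone, and $X_\eta$ for the geometric generic
fiber. In a family of blow-ups of the plane, the Picard groups of all
fibers are canonically identified, and so their cones can be compared.
The following is contained in Theorem~\ref{thm:surf}.

\begin{introthm}
There are a nonempty open set $T \subseteq \Aff^1$ and a family $X \to T$
of blow-ups of $\PP^2$ in sixteen distinct points, both defined over
$\QQ$, with the following properties.
\begin{enumerate}
\item
For every $t \in T(\overline{\QQ})$, one has
$\Eff(X_t) \supsetneq \Eff(X_\eta)$ and
$\Nef(X_t) \subsetneq \Nef(X_\eta)$.
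\item
For $s,t \in T(\overline{\QQ})$, one has $\Nef(X_s) = \Nef(X_t)$ if and
only if $s$ and $t$ have the same minimal polynomial over $\QQ$.
\end{enumerate}
\end{introthm}

Jumping along countably many subvarieties was known before.
Lesieutre~\cite{Le1} found an $\RR$-divisor class on the blow-up of
$\PP^2$ in ten points which is nef for very general points and fails to
be nef over countably many divisors of the parameter space. Recently, Lee
and Nagaoka~\cite{LN} constructed a family of rational surfaces over
$\GG_m$, with constant cones, whose Cox ring is finitely generated
precisely at the roots of unity. Over $\overline{\FF}_p$, these are all
the closed points. Over $\overline{\QQ}$, a torsion condition leaves most
points untouched.

What all algebraic numbers do have in common is that they satisfy a
polynomial equation. Accordingly, we attach to every $f \in \ZZ[x]$ a
divisor class $\delta_f$ such that
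$$
\delta_f \in \Eff(X_t)
\quad \iff \quad
f(t) = 0.
$$
The classes $\delta_f$ arise from automorphisms which act on a rational
curve as translations and as multiplication by $t$. Such automorphisms,
on the blow-up of the fifteen intersection points of six lines, were used
by Lesieutre~\cite{Le2} to produce a non-finitely generated automorphism
group; Dinh and Oguiso~\cite{DO} used similar ones on Kummer surfaces. We
take this device from there and let the multiplier vary.

The second step is to pass from $\overline{\QQ}$ to larger fields. This
requires polynomials in several variables, and we replace the rational
surfaces with hypersurfaces of multidegree $(2,\ldots,2)$ in a product of
projective lines. The outcome is a complete description of the fields
over which generic behaviour can always be found at a closed point. By a
marked family we mean a smooth projective family together with finitely
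many line bundles, see Definition~\ref{def:marked}; the result is
Theorem~\ref{thm:fields}.

\begin{introthm}
For an algebraically closed field $\KK$ of characteristic zero, the
following statements are equivalent.
\begin{enumerate}
\item
The transcendence degree of $\KK$ over $\QQ$ is infinite.
\item
Every marked family over $\KK$ has a closed fiber whose multisection ring
has the generic Hilbert function.
\item
Every marked family over $\KK$ has a closed fiber with the generic
pseudoeffective cone.
\item
Every line bundle on a smooth projective family over $\KK$ has the
generic volume on some closed fiber.
\end{enumerate}
\end{introthm}

Note that~(iv) concerns one fixed line bundle. Over $\QQ$, we obtain a
family of rational varieties with a big line bundle $M$ such that
$\vol(M_t) > \vol(M_\eta)$ holds for all algebraic $t$, see
Corollary~\ref{cor:vol}. As a further application, we get a one-parameter
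family of linear actions of $\GG_a^{13}$ on $\Aff^{32}$ such that the
ring of invariants has the generic Hilbert series only for transcendental
parameters, see Corollary~\ref{cor:inv}. One related problem is not
decided here: whether the geometric generic fiber of a family over
$\overline{\QQ}$ has a finitely generated Cox ring if all closed fibers
have, see Remark~\ref{rem:open}.

\tableofcontents

\section{Some background on marked families}
\label{sec:back}

Here we fix the notation and provide two elementary facts. The ground
field $\KK$ is always algebraically closed and of characteristic zero.
Varieties are irreducible, and $t \in T$ means that $t$ is a closed point
of $T$. By a \emph{family} we mean a smooth projective morphism $X \to T$
of varieties with connected fibers. We denote by $\eta$ a geometric
generic point of $T$. For the basic properties of cones of divisors and
volumes, we refer to~\cite{La}.

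\begin{definition}
\label{def:marked}
A \emph{marked family} is a family $X \to T$ together with line bundles
$L_1, \ldots, L_r$ on $X$ such that at least one of the bundles
$$
L^u \ := \ L_1^{\otimes u_1} \otimes \ldots \otimes L_r^{\otimes u_r},
\qquad u \in \ZZ^r,
$$
is relatively ample. For $t \in T$, and likewise for $t = \eta$, we
define the following.
\begin{enumerate}
\item
The \emph{Hilbert function} of $X_t$ is
$h_t(u) := \dim \Gamma(X_t,L^u)$, where $u \in \ZZ^r$.
\item
The cones $\Eff_t$ and $\Nef_t$ in $\RR^r$ are the inverse images of the
pseudoeffective cone and of the nef cone of $X_t$ under
$\RR^r \to N^1(X_t)_\RR$.
\end{enumerate}
\end{definition}

So $h_t$ is the Hilbert function of the multisection ring
$\bigoplus_u \Gamma(X_t,L^u)$, which is the Cox ring of $X_t$ if the
$L_i$ restrict to a basis of $\Pic(X_t)$. Adding small ample classes, one
sees that every element of $\Eff_t$ is a limit of rational big classes.
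Hence $\Eff_t$ is the closed convex cone generated by the $u \in \ZZ^r$
with $h_t(u) > 0$. The semicontinuity theorem~\cite[III.12.8]{Har} gives
\begin{equation}
\label{eq:semicont}
h_t \ \ge \ h_\eta,
\qquad\qquad
\Eff_t \ \supseteq \ \Eff_\eta
\qquad\qquad
\text{for all } t \in T.
\end{equation}
Finally, the volume of a line bundle $M$ on an $n$-dimensional projective
variety $Y$ is
$$
\vol(M)
\ := \
\limsup_{m \to \infty} \, \frac{n!}{m^n} \dim \Gamma(Y,M^{\otimes m}).
$$

Over a large field, generic fibers exist for a well known reason.

\begin{proposition}
\label{prop:large}
Suppose that $\KK$ has infinite transcendence degree over $\QQ$. Then,
for every marked family $X \to T$, there is a point $t \in T$ with
$h_t = h_\eta$.
\end{proposition}

\begin{proof}
The family and its marking have a model $X_0 \to T_0$ over a finitely
generated subfield $\KK_0 \subseteq \KK$. By assumption, the function
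field $\KK_0(T_0)$ admits a $\KK_0$-embedding into $\KK$. This defines a
point $t \in T$ lying over the generic point of $T_0$. Both $X_t$ and
$X_\eta$ arise from the generic fiber of $X_0 \to T_0$ by extending the
ground field, and this does not change the dimension of a space of
sections.
\end{proof}

The following observation will be our only tool for showing that a class
is not pseudoeffective.

\begin{lemma}
\label{lem:notpsef}
Let $Y$ be a smooth projective variety of dimension $n \ge 2$ and $A$ an
ample divisor on $Y$. If $P \ne Q$ are prime divisors on $Y$ with
$P^2 \cdot A^{n-2} < 0$, then $P-Q$ is not pseudoeffective.
\end{lemma}

\begin{proof}
Write $(D,D') := D \cdot D' \cdot A^{n-2}$. For any prime divisor $D$, we
have $(A,D) > 0$, and, provided that $D \ne P$, also $(P,D) \ge 0$. Set
$$
N \ := \ A + cP,
\qquad \text{where } c \ := \ -(A,P)/(P,P) \ > \ 0.
$$
Then $(N,P) = 0$ holds, and $(N,D) > 0$ for all other prime divisors $D$.
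Thus the linear form $(N,\cdot)$ is nonnegative on the pseudoeffective
cone, and it is negative on $P-Q$.
\end{proof}

\section{A family of rational surfaces}
\label{sec:surf}

In this section, we prove the first theorem of the introduction. Given
distinct lines $\ell_0, \ldots, \ell_5$ in $\PP^2$, we denote by $p_{ij}$
the common point of $\ell_i$ and $\ell_j$. We call the six lines
\emph{general} if no three of them pass through one point, and the points
$p_{ij}$, $p_{kl}$, $p_{mn}$ are not collinear whenever
$\{i,j,k,l,m,n\} = \{0,\ldots,5\}$.

\begin{construction}
\label{con:surf}
Let $m,c$ be affine coordinates on $\PP^2$, let $\ell_0$ be the line at
infinity and $\ell_1$ the line $m=0$. For $u,v \in \KK$, denote by
$[u,v]$ the line $um+c=v$. Its intersection with $\ell_0$ depends only on
$u$, and its intersection with $\ell_1$ only on $v$. In this way, $u$
becomes a coordinate on $\ell_0 \setminus \{p_{01}\}$ and $v$ a
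coordinate on $\ell_1 \setminus \{p_{01}\}$. For $t \in \KK$, set
$$
\ell_3 := [0,0],
\qquad
\ell_4 := [1,1],
\qquad
\ell_5 := [-1,-t],
\qquad
w := (t-1)^2/2,
$$
and let $q \in \ell_0$ be the point $u=w$.

For $t=3$, no three of the lines $\ell_0,\ell_1,\ell_3,\ell_4,\ell_5$
pass through one point, and $q$ lies only on $\ell_0$. For this value of
$t$, choose a line $\ell_2$, defined over $\QQ$, which avoids $q$, the
ten intersection points of the five lines, and the finitely many points
$$
\ell_j \, \cap \, \overline{p_{kl} \, p_{mn}},
\qquad
\{j,k,l,m,n\} = \{0,1,3,4,5\}.
$$
Now keep $\ell_2$ fixed, and let $T \subseteq \Aff^1$ be the set of all
$t$ such that $\ell_0, \ldots, \ell_5$ are general and $q$ differs from
all $p_{ij}$. This set is open and defined over $\QQ$. It contains $3$,
and it does not contain $0$, $1$ or $-1$.

Blowing up the sixteen disjoint sections $p_{ij}$ and $q$ of
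$\PP^2 \times T \to T$ gives a family $X \to T$ defined over $\QQ$. We
mark it by the pullback $H$ of a line and the exceptional divisors
$E_{ij}$ over $p_{ij}$ and $E$ over $q$. This identifies every
$\Pic(X_t)$ with $\ZZ^{17}$.
\end{construction}

\begin{theorem}
\label{thm:surf}
Let $X \to T$ be as in Construction~\ref{con:surf}. There is an injective
map $\ZZ[x] \to \ZZ^{17}$, $f \mapsto \delta_f$, such that the following
holds.
\begin{enumerate}
\item
For $t \in T$, one has $\delta_f \in \Eff_t$ if and only if $f(t)=0$. In
this case, $\delta_f$ is the class of a smooth rational curve of
self-intersection $-2$ on $X_t$. Moreover, $\delta_f \in \Eff_\eta$ holds
only for $f=0$.
\item
For $s,t \in T$, each of the conditions
$$
h_s = h_t,
\qquad\qquad
\Eff_s = \Eff_t,
\qquad\qquad
\Nef_s = \Nef_t
$$
holds if and only if $s$ and $t$ are zeros of the same polynomials
$f \in \ZZ[x]$.
\item
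If $t \in T$ is transcendental over $\QQ$, then $h_t$, $\Eff_t$ and
$\Nef_t$ coincide with $h_\eta$, $\Eff_\eta$ and $\Nef_\eta$.
\item
If $t \in T$ is algebraic over $\QQ$, then $\Eff_t$ has infinitely many
extremal rays not contained in $\Eff_\eta$. In particular, one has
$h_t \ne h_\eta$ and $\Nef_t \subsetneq \Nef_\eta$.
\end{enumerate}
\end{theorem}

The proof rests on the fact that the projections $\ell_0 \to \ell_1$ from
certain points $p_{ab}$ extend to automorphisms of the blow-up of the
fifteen points $p_{ij}$. This is the surface considered in~\cite{Le2}.
Since we need to know that the action on the Picard group does not depend
on the lines, we give a full argument. Strict transforms of the lines are
again denoted by $\ell_i$.

\begin{lemma}
\label{lem:invol}
Let $\ell_0, \ldots, \ell_5$ be general lines, $Y$ the blow-up of $\PP^2$
in the fifteen points $p_{ij}$, and $2 \le a < b \le 5$. Then there is an
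automorphism $\sigma_{ab}$ of $Y$ with the following properties.
\begin{enumerate}
\item
It maps $\ell_0$ onto $\ell_1$ by means of the projection from $p_{ab}$.
\item
The matrix of its action on $\Pic(Y)$ with respect to the basis
$H, E_{ij}$ does not depend on the choice of the lines.
\end{enumerate}
\end{lemma}

\begin{proof}
After renumbering, we have $(a,b) = (4,5)$. Let $S$ be the blow-up of
$\PP^2$ in $p_{45}$ and the six points $p_{ij}$ with $0 \le i < j \le 3$.
The pencil of lines through $p_{45}$ defines a morphism $S \to \PP^1$
with fiber class $F = H - E_{45}$, and $\ell_0, \ldots, \ell_3$ are
pairwise disjoint sections of it.

Since the lines are general, a line through $p_{45}$ contains at most one
of the six points. Thus there are six singular fibers. Each consists of a
curve $E_{ij}$, met by $\ell_i$ and $\ell_j$, and a smooth rational curve
of class $F-E_{ij}$, met by the two other sections; the two components
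intersect transversally in one point. Consequently,
$$
(S;\ell_0,\ell_1,\ell_2,\ell_3)
\qquad \text{and} \qquad
(S;\ell_1,\ell_0,\ell_3,\ell_2)
$$
are families of stable four-pointed rational curves over $\PP^1$. The
cross ratio is invariant under double transpositions, and hence both
families define the same morphism $\PP^1 \to \overline{M}_{0,4}$. As
$\overline{M}_{0,4}$ is a fine moduli space, see~\cite{Kn}, they are
isomorphic. So we obtain an automorphism $\sigma$ of $S$ over $\PP^1$
which exchanges $\ell_0$ with $\ell_1$ and $\ell_2$ with $\ell_3$.

The lines $\ell_4$ and $\ell_5$ are smooth fibers of $S \to \PP^1$.
Therefore $\sigma$ permutes the eight points $p_{i4}, p_{i5}$, where
$0 \le i \le 3$, and lifts to an automorphism $\sigma_{45}$ of $Y$. It
satisfies~(i), because it preserves the fibers.

To see~(ii), observe that $\sigma_{45}$ fixes $F$, sends $\ell_0$ to
$\ell_1$, and permutes the $E_{i4}$ as well as the $E_{i5}$, where
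$0 \le i \le 3$, according to $(01)(23)$. Looking at which sections meet
which components of the singular fibers, we see that it fixes $E_{01}$
and $E_{23}$, and sends $E_{ij}$ to $F-E_{ij}$ for $i \in \{0,1\}$ and
$j \in \{2,3\}$. This determines the action, since $\Pic(Y)$ is generated
by $F$, $\ell_0$ and the $E_{ij}$ different from $E_{45}$.
\end{proof}

Composing projections, one can add and multiply on a line, as in von
Staudt's classical constructions. This turns polynomials into curves. Let
$Y_t$ denote the blow-up of the fifteen points $p_{ij}$ belonging to
$t \in T$; then $X_t$ is the blow-up of $Y_t$ in~$q$.

\begin{lemma}
\label{lem:curves}
For every $f \in \ZZ[x]$ and every $t \in T$, there is a $(-1)$-curve
$Z_f \subseteq Y_t$ with the following properties.
\begin{enumerate}
\item
The class of $Z_f$ in the basis $H, E_{ij}$ does not depend on $t$.
\item
The curve $Z_f$ meets $\ell_0$ precisely in the point
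$u = w \cdot (1+f(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $\ell_0 \to \ell_1$ from a point $(m,c)$ with $m \ne 0$ is
given by $v = mu+c$. In the coordinates $m,c$, we have
$$
p_{34} = (1,0),
\qquad
p_{35} = (t,0),
\qquad
p_{45} = \Bigl( \frac{1+t}{2}, \, \frac{1-t}{2} \Bigr).
$$
Thus the automorphisms $\alpha := \sigma_{34}^{-1}\sigma_{35}$ and
$\beta := \sigma_{34}^{-1}\sigma_{45}$ of $Y_t$ leave $\ell_0$ invariant
and act on it by
$$
\alpha(u) \ = \ tu,
\qquad\qquad
\beta(u) \ = \ \frac{1+t}{2} \, u + \frac{1-t}{2}.
$$
The commutator $\tau := \beta\alpha\beta^{-1}\alpha^{-1}$ acts on
$\ell_0$ by $u \mapsto u+w$, and so $\alpha^i\tau\alpha^{-i}$ acts by
$u \mapsto u+t^iw$. For $f = f_0 + f_1x + \ldots + f_kx^k$, consider
$$
\gamma_f
\ := \
\tau \circ \tau^{f_0} \circ (\alpha\tau\alpha^{-1})^{f_1}
\circ \ldots \circ (\alpha^k\tau\alpha^{-k})^{f_k}.
$$
It acts on $\ell_0$ as the translation by $w \cdot (1+f(t))$. The curve
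$E_{03}$ meets $\ell_0$ precisely in the point $u=0$. Hence
$Z_f := \gamma_f(E_{03})$ satisfies~(ii). As $\gamma_f$ is a word in the
$\sigma_{ab}$ which does not depend on $t$, Lemma~\ref{lem:invol}~(ii)
gives~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
The preceding lemmas hold over every algebraically closed field of
characteristic zero. In particular, they apply to $\eta$, where the role
of $t$ is played by the coordinate function of $T$, which is
transcendental over $\QQ$.

Let $\delta_f$ be the pullback of the class of $Z_f$ minus the class of
$E$. A $(-1)$-curve is determined by its class, and on $Y_\eta$ the point
$Z_f \cap \ell_0$ determines $f$. Therefore $f \mapsto \delta_f$ is
injective.

We prove~(i). Because of $w \ne 0$, the curve $Z_f \subseteq Y_t$ passes
through $q$ if and only if $f(t)=0$. If it does, then its strict
transform on $X_t$ is a smooth rational curve of class $\delta_f$ and
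self-intersection $-2$. If it does not, then its inverse image is a
$(-1)$-curve $P$ on $X_t$, and $\delta_f = P-E$ is not pseudoeffective by
Lemma~\ref{lem:notpsef}. The same argument gives the assertion on
$\Eff_\eta$.

We turn to~(ii) and~(iii). The function $h_t$ determines $\Eff_t$.
Moreover, $\Eff_t$ and $\Nef_t$ are dual to each other with respect to
the intersection form, which does not depend on $t$. By~(i), the cone
$\Eff_t$ determines the set of polynomials $f \in \ZZ[x]$ vanishing
at~$t$. This set in turn determines the image of $t$ in the scheme
$\Aff^1_\QQ$. Since the marked family is defined over $\QQ$, the function
$h_t$ depends only on this image. This proves~(ii). It also proves~(iii),
because a transcendental $t$ has the same image as~$\eta$.

Finally, an algebraic $t$ is a zero of infinitely many nonzero
$f \in \ZZ[x]$. By~(i), the corresponding $\delta_f$ lie outside
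$\Eff_\eta$ and are the classes of pairwise distinct irreducible curves
of negative self-intersection on $X_t$. Such curves span pairwise
distinct extremal rays of $\Eff_t$. Together with~(\ref{eq:semicont}) and
duality, this gives~(iv).
\end{proof}

\section{Fields of finite transcendence degree}
\label{sec:fields}

By Theorem~\ref{thm:surf}~(iii), one transcendental number in $\KK$ is
enough to provide the above family with a generic closed fiber. Our next
aim is to show that no finite supply of transcendental numbers is enough
for all families.

\begin{theorem}
\label{thm:finite}
Suppose that $\KK$ has finite transcendence degree $d-1$ over $\QQ$. Then
there is a marked family $X \to T$ over $\KK$, with $T \subseteq \Aff^1$
open and fibers of dimension $d+2$, such that $\Eff_t \ne \Eff_\eta$
holds for every $t \in T$.
\end{theorem}

We use hypersurfaces of multidegree $(2,\ldots,2)$ in a product of
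projective lines and the covering involutions of their projections; these
were studied by Cantat and Oguiso~\cite{CO}. We arrange that the
involutions have a common fixed point. The tangent space at this point
then takes over the role of the line $\ell_0$.

\begin{construction}
\label{con:wehler}
Choose a transcendence basis $a_2, \ldots, a_d$ of $\KK$ over $\QQ$, let
$a_1 := t$ be the coordinate on $\Aff^1$, and set $a_0 := a_{d+1} := 1$.
Let $x_0, \ldots, x_{d+1}, z$ be affine coordinates on $(\PP^1)^{d+3}$,
denote their origin by $o$, and set
$$
\lambda \ := \ \sum_{i=0}^{d+1} a_ix_i,
\qquad\qquad
\mu \ := \ \sum_{i=0}^{d+1} x_i.
$$
Let $\mathfrak{M}$ be the set consisting of $z^2$ and of all monomials of
total degree at least three having degree at most two in each variable.
For a $\KK$-linear combination $G$ of the elements of $\mathfrak{M}$, the
polynomial
$$
F \ := \ z + \lambda\mu + G
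$$
defines hypersurfaces $W_t \subseteq (\PP^1)^{d+3}$ of multidegree
$(2,\ldots,2)$ passing through $o$. Set $P_t := W_t \cap \{x_0 = 0\}$.

For $t=2$, the linear system spanned by $z+\lambda\mu$ and $\mathfrak{M}$
has $o$ as its only base point. Indeed, given $p \ne o$, the product of
the squares of those coordinates that are nonzero, possibly infinite, at
$p$ defines a section not vanishing at $p$. This monomial belongs to
$\mathfrak{M}$ unless it equals some $x_i^2$, and in the latter case the
section $z+\lambda\mu$ does not vanish at $p$. Moreover, $W_t$ and $P_t$
are always smooth at $o$. So, by Bertini's theorem, we can fix $G$ such
that $W_2$ and $P_2$ are smooth of dimensions $d+2$ and $d+1$.

Let $T \subseteq \Aff^1 \setminus \{0,1\}$ be the nonempty open set of
all $t$ for which $W_t$ and $P_t$ are smooth of these dimensions. They
are then connected, being ample divisors in products of at least three
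projective lines. We obtain families $P \subseteq W$ over $T$.

The tangent space of $W_t$ at $o$ is given by $z=0$. It has the
coordinates $x_0, \ldots, x_{d+1}$, and we denote the corresponding basis
by $e_0, \ldots, e_{d+1}$. Set $v := e_1 - e_{d+1}$. Let $X \to T$ be the
family obtained by blowing up $W$ along $\{o\} \times T$, and then along
the section $[v]$ of the exceptional divisor. We mark it by the pullbacks
$H_1, \ldots, H_{d+3}$ of the bundles $\mathcal{O}(1)$ of the factors and
by the total transforms $E_1$, $E_2$ of the two exceptional divisors.
\end{construction}

\begin{lemma}
\label{lem:words}
For every $f \in \ZZ[y_1,\ldots,y_d]$, there is a birational self-map
$\gamma_f$ of $W$ over $T$ with the following properties.
\begin{enumerate}
\item
It fixes $\{o\} \times T$ and restricts to an isomorphism between two
open neighbourhoods of $\{o\} \times T$.
\item
For $t \in T$, and likewise at $\eta$, the vector $d\gamma_f(v)$ is
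tangent to $P_t$ at $o$ if and only if $f(t,a_2,\ldots,a_d) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0 \le i \le d+1$, write $F = A_ix_i^2 + B_ix_i + C_i$ with
polynomials $A_i,B_i,C_i$ not involving $x_i$. Then $A_i(o) = a_i$ is a
unit on $T$, we have $B_i(o)=0$, and the linear part of $B_i$ is
$\sum_{j \ne i} (a_i+a_j)x_j$. The substitution
$$
\iota_i \colon \ x_i \ \mapsto \ -x_i - B_i/A_i
$$
is an involution of the open set $A_i \ne 0$ of $\Aff^{d+3} \times T$. It
preserves $F$ and fixes $\{o\} \times T$. So every word in the $\iota_i$
is a birational self-map of $W$ satisfying~(i).

The differential $s_i$ of $\iota_i$ on the tangent space of $W_t$ at $o$
is given by
$$
s_i(x) \ = \ x - \bigl(\mu(x) + \lambda(x)/a_i\bigr) \, e_i,
$$
and this implies $\lambda \circ s_i = -a_i\mu$ and
$\mu \circ s_i = -\lambda/a_i$. Let $V$ be the set of tangent vectors $x$
with $\mu(x)=0$ and $\lambda(x) \ne 0$. For $x \in V$ and $i \ge 1$, the
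vector $x' := s_0s_i(x)$ satisfies
$$
\mu(x') = 0,
\qquad
\lambda(x') = \lambda(x)/a_i,
\qquad
x'_0 = x_0 + \lambda(x)/a_i.
$$
Hence the differential of $g_i := \iota_0\iota_i$ maps $V$ onto itself
and transforms the function $u := x_0/\lambda$ on $V$ according to
$u \mapsto a_iu+1$. Consequently, $\tau := g_{d+1}$ induces
$u \mapsto u+1$, and $\alpha_i := \tau^{-1}g_i$ induces $u \mapsto a_iu$
for $1 \le i \le d$.

Now write $f = \sum f_\nu y^\nu$, set
$\alpha^\nu := \alpha_1^{\nu_1} \cdots \alpha_d^{\nu_d}$, and let
$\gamma_f$ be the product, in any fixed order, of the maps
$\alpha^\nu \tau^{f_\nu} (\alpha^\nu)^{-1}$. Then $\gamma_f$ induces
$u \mapsto u + f(a_1,\ldots,a_d)$. Because of $\mu(v)=0$ and
$\lambda(v) = t-1$, we have $v \in V$. From $u(v)=0$ we infer
$$
u(d\gamma_f(v)) \ = \ f(t,a_2,\ldots,a_d).
$$
A vector of $V$ is tangent to $P_t$ if and only if $u$ vanishes on it.
This proves~(ii).
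\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $X \to T$ be as in Construction~\ref{con:wehler}, and fix $t \in T$.
Since $t$ is algebraic over $\QQ(a_2,\ldots,a_d)$, there is a nonzero
$f \in \ZZ[y_1,\ldots,y_d]$ with $f(t,a_2,\ldots,a_d) = 0$. Let
$D \subseteq W$ be the strict transform of $P$ under $\gamma_f^{-1}$.
This is a prime divisor dominating $T$, and near $\{o\} \times T$ it has
the equation $x_0 \circ \gamma_f = 0$.

By the Lefschetz theorem for Picard groups, see~\cite[Sec.~3.1]{La}, the
$H_j$ generate $\Pic(W_\eta)$. The Picard group of the generic fiber of
$W \to T$ injects into $\Pic(W_\eta)$, and all closed fibers are
principal prime divisors of $W$. Thus $D$ is linearly equivalent to a
combination $\sum m_jH_j$. We claim that
$$
\delta \ := \ \sum m_jH_j - E_1 - E_2
$$
belongs to $\Eff_t$ but not to $\Eff_\eta$.

The restriction of $D$ to $W_t$ is an effective divisor. By
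Lemma~\ref{lem:words}, it passes through $o$, is smooth there, and has
$v$ as a tangent vector. So its strict transform under the first blow-up
contains $[v]$, and its strict transform on $X_t$ has the class $\delta$.
This shows $\delta \in \Eff_t$.

Now consider the geometric generic fiber. The coordinate function of $T$
and $a_2, \ldots, a_d$ are algebraically independent over $\QQ$. So
Lemma~\ref{lem:words} shows that $v' := d\gamma_f(v)$ is not tangent to
$P_\eta$. Let $X'$ be obtained from $W_\eta$ by blowing up $o$ and then
$[v']$, and let $E_1'$, $E_2'$ be the total transforms of the exceptional
divisors. The smooth projective variety $W_\eta$ has trivial canonical
bundle, and hence all its birational self-maps are isomorphisms in
codimension one, see~\cite[Thm.~3.52]{KM}. As $\gamma_f$ is a local
isomorphism at $o$, it lifts to a birational map
$X_\eta \dashrightarrow X'$ which is again an isomorphism in codimension
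one. This map identifies the Picard groups, the effective divisors, and
thus the pseudoeffective cones.

The pullback of $P_\eta$ to $X'$ equals $P'+E_1'$, where $P'$ is the
strict transform, because $v'$ is not tangent to $P_\eta$. Therefore
$\delta$ corresponds to the class of
$$
(P'+E_1') - E_1' - E_2' \ = \ P' - E_2',
$$
a difference of two distinct prime divisors. Moreover, $P'+E_1'$ is a
fiber of the morphism $x_0 \colon X' \to \PP^1$, and so its class is
trivial on $P'$. For an ample divisor $A$ on $X'$, we obtain
$$
(P')^2 \cdot A^{d} \ = \ - \, P' \cdot E_1' \cdot A^{d} \ < \ 0,
$$
since $E_1'$ cuts out a nonzero effective divisor on $P'$. According to
Lemma~\ref{lem:notpsef}, the class $P'-E_2'$ is not pseudoeffective. This
shows $\delta \notin \Eff_\eta$.
\end{proof}

\section{Volumes and rings of invariants}
\label{sec:appl}

So far, the line bundle detecting that $X_t$ is special depends on $t$.
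In this section, we collect all these line bundles into a single one.
We use projectivized sums of line bundles, a technique going back to
Cutkosky~\cite{Cu}; compare~\cite{KLM} for its use in the study of
volumes.

\begin{construction}
\label{con:bundle}
Let $X \to T$ be a family marked by $L_1, \ldots, L_r$. Set
$L_0 := (L_1 \otimes \ldots \otimes L_r)^{-1}$ and consider the family
$$
\widetilde{X} \ := \ \PP(L_0 \oplus \ldots \oplus L_r) \ \to \ T
$$
with its tautological quotient line bundle $M := \mathcal{O}(1)$. We
denote by $M_t$ the restriction of $M$ to the fiber $\widetilde{X}_t$.
\end{construction}

\begin{proposition}
\label{prop:vol}
In the setting of Construction~\ref{con:bundle}, the line bundle $M_\eta$
is big, and for every $t \in T$ with $\Eff_t \ne \Eff_\eta$, one has
$\vol(M_t) > \vol(M_\eta)$.
\end{proposition}

\begin{proof}
Let $n$ be the dimension of the fibers of $X \to T$. For $m > 0$, let
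$S_m \subseteq \ZZ^r$ be the set of all vectors
$(b_1-b_0, \ldots, b_r-b_0)$, where $b_0, \ldots, b_r$ are nonnegative
integers with sum $m$. Such a vector determines the $b_i$. Thus, for
$t \in T$ as well as for $t=\eta$, we have
$$
\dim \Gamma(\widetilde{X}_t, M^{\otimes m})
\ = \
\sum_{u \in S_m} h_t(u).
$$
Let $C \subseteq \RR^r$ be the cube $|u_i| \le 1/(2r+1)$. If
$u \in mC \cap \ZZ^r$ satisfies $\sum u_i \equiv m$ modulo $r+1$, then
$b_0 := (m - \sum u_i)/(r+1)$ is an integer with $b_0 \ge m/(2r+1)$, and
hence $u \in S_m$. So, for every ball $U \subseteq C$ of positive radius,
there is a $c_1 > 0$ such that $S_m \cap mU$ has at least $c_1m^r$
elements for all large $m$.

Suppose that $\Eff_t \ne \Eff_\eta$. Then there is a $\delta \in \ZZ^r$
with $h_t(\delta) > 0$ and $\delta \notin \Eff_\eta$. Choose a closed
ball $B \subseteq \RR^r$ of positive radius, consisting of classes ample
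on $X_t$, and so close to the origin that $\delta + B$ does not meet the
closed cone $\Eff_\eta$. Choose $\varepsilon > 0$ such that
$U := \varepsilon(\delta+B)$ is contained in $C$.

Consider $u \in S_m \cap mU$. Then $h_\eta(u)=0$ holds. Set
$u' := u - \lfloor m\varepsilon \rfloor \delta$. The distance from $u'/m$
to $\varepsilon B$ is at most $\|\delta\|/m$. Thus, for large $m$, all
$u'/m$ lie in one compact set of classes ample on $X_t$. In particular,
$L^{u'} \otimes \omega_{X_t}^{-1}$ is ample for large $m$. Kodaira
vanishing and the Riemann--Roch theorem provide a constant $c_2 > 0$,
independent of $u$ and $m$, such that for large $m$ we have
$$
h_t(u) \ \ge \ h_t(u') \ = \ \chi(X_t,L^{u'}) \ \ge \ c_2m^n.
$$
For the remaining $u \in S_m$, we use $h_t(u) \ge h_\eta(u)$. Summing up
gives
$$
\dim \Gamma(\widetilde{X}_t, M^{\otimes m})
\ \ge \
\dim \Gamma(\widetilde{X}_\eta, M^{\otimes m}) + c_1c_2 \, m^{n+r}
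$$
for all large $m$. Since $\widetilde{X}_t$ has dimension $n+r$, we obtain
$\vol(M_t) > \vol(M_\eta)$. Applying the same estimate on $X_\eta$ to a
closed ball $U \subseteq C$ of ample classes shows $\vol(M_\eta) > 0$.
\end{proof}

Combining this with Theorem~\ref{thm:surf}~(iii) and~(iv) gives the
following.

\begin{corollary}
\label{cor:vol}
There are a family $\widetilde{X} \to T$ of rational varieties over a
nonempty open set $T \subseteq \Aff^1$ and a line bundle $M$ on
$\widetilde{X}$, all defined over $\QQ$, such that $M_\eta$ is big and,
for every $t \in T(\CC)$, one has
$$
\vol(M_t) \ > \ \vol(M_\eta)
\quad \iff \quad
t \in \overline{\QQ}.
$$
\end{corollary}

We are now ready to prove the second theorem of the introduction.

\begin{theorem}
\label{thm:fields}
For an algebraically closed field $\KK$ of characteristic zero, the
following statements are equivalent.
\begin{enumerate}
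\item
The transcendence degree of $\KK$ over $\QQ$ is infinite.
\item
For every marked family $X \to T$, there is a $t \in T$ with
$h_t = h_\eta$.
\item
For every marked family $X \to T$, there is a $t \in T$ with
$\Eff_t = \Eff_\eta$.
\item
For every family $X \to T$ and every line bundle $M$ on $X$, there is a
$t \in T$ with $\vol(M_t) = \vol(M_\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:large}, statement~(i) implies~(ii). Marking a
family by $M$ and a relatively ample line bundle, we see that~(ii)
implies~(iv). By Proposition~\ref{prop:vol}, statement~(iv)
implies~(iii). Finally, Theorem~\ref{thm:finite} shows that~(iii)
implies~(i).
\end{proof}

Our last application concerns the representations introduced by Nagata in
his work on Hilbert's fourteenth problem. Let $p_1, \ldots, p_k \in \KK^3$
be vectors which span $\KK^3$ and represent pairwise distinct points of
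$\PP^2$. The vector group
$$
G \ := \ \{ c \in \KK^k; \ c_1p_1 + \ldots + c_kp_k = 0 \}
\ \cong \ \GG_a^{k-3}
$$
acts linearly on $\KK[x_1,y_1,\ldots,x_k,y_k]$ by $x_i \mapsto x_i$ and
$y_i \mapsto y_i + c_ix_i$. By a theorem of Nagata and Mukai,
see~\cite{Mu} and also~\cite{To}, the ring of invariants is isomorphic to
the Cox ring of the blow-up of $\PP^2$ in the $k$ points. Here the
sections of $eH - \sum m_iE_i$ correspond to the invariants which are
homogeneous of degree $e$ in $y_1, \ldots, y_k$ and of degree $e-m_i$ in
each pair $x_i,y_i$.

\begin{corollary}
\label{cor:inv}
Let $\KK = \CC$. For $t \in T$, let $G_t \cong \GG_a^{13}$ be the group
acting on $\Aff^{32}$ which is associated to the sixteen points of
Construction~\ref{con:surf}. Then the Hilbert series of
$\CC[\Aff^{32}]^{G_t}$ with respect to the total degree is the same for
all transcendental $t \in T$, and no algebraic $t \in T$ gives this
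series.
\end{corollary}

\begin{proof}
The dimension of the space of invariants of total degree $j$ is the sum
of the numbers $h_t(u)$ over all classes $u = eH - \sum m_iE_i$ with
$\sum (e-m_i) = j$. For transcendental $t$, we have $h_t = h_\eta$ by
Theorem~\ref{thm:surf}~(iii). For algebraic $t$, we have
$h_t \ge h_\eta$ and $h_t \ne h_\eta$ by Theorem~\ref{thm:surf}~(iv), and
thus at least one of these sums is strictly larger.
\end{proof}

\begin{remark}
\label{rem:open}
The surfaces $X_t$ of Construction~\ref{con:surf} with algebraic $t$ have
non-polyhedral pseudoeffective cones, and so their Cox rings are not
finitely generated. Hence they do not decide whether a family over
$\overline{\QQ}$ whose closed fibers are all Mori dream spaces must have
a Mori dream space as its geometric generic fiber. By~\cite{LN}, this is
true over uncountable fields and false over $\overline{\FF}_p$. We also
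do not decide whether one fixed line bundle can be nef on the geometric
generic fiber of a family over $\overline{\QQ}$ without being nef on any
closed fiber.
\end{remark}

\end{document}
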